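\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Discretization schemes and the sharp step size condition]
{Uniform convergence and the sharp step size condition for discretizations of stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coercive stochastic evolution equations with fully locally monotone operators, for every exponent $p>1$. They are shown to be well posed without a compact embedding and without extra conditions on the noise. The implicit and explicit Euler--Galerkin approximations converge uniformly in time. For the explicit scheme we find the step size condition which is necessary and sufficient for convergence on this class of equations.
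\end{abstract}

\maketitle

\section{Introduction}

Consider a normal triple $V\hookrightarrow H\hookrightarrow V^*$, a finite or infinite sequence $(W^j)$ of independent Wiener processes, and the equation
\begin{equation}\label{u}
u_t=u_0+\int_0^tA_s(u_s)\,ds+\sum_j\int_0^tB^j_s(u_s)\,dW^j_s,\qquad t\in[0,T].
\end{equation}
The operator $A$ maps $V$ to $V^*$ and grows like $|x|_V^{p-1}$, and the operators $B^j$ map $V$ to $H$. The model case is the $p$-Laplacian with a noise depending on the solution and on its gradient.

For monotone and coercive operators, equation \eqref{u} was solved by Pardoux \cite{P} and by Krylov and Rozovskii \cite{KR}. Gy\"ongy and Millet \cite{GM} discretized it with a time step $\delta_m=T/m$ and finite dimensional spaces $V_n\subset V$. They proved for $p\geq2$ that the implicit approximations converge weakly in a weighted $L^p$-space, and in mean square at time $T$. For the explicit scheme they obtained the same conclusion when $p=2$ and $\delta_m\sum_k|e_k|_V^2\to0$, where $(e_k)$ is an $H$-orthonormal basis of $V_n$.

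Rates of convergence were later found under stronger structural and regularity assumptions; see, e.g., \cite{GM2} and \cite{BHL}. Convergence to martingale solutions is proved by compactness in \cite{OPW}, and nonconforming schemes for Leray--Lions equations are studied in \cite{LZ}. In finite dimensions the explicit scheme converges in probability under local monotonicity \cite{K}, although its moments may diverge \cite{HJK}. For superlinear operators in infinite dimensions, Gy\"ongy, Sabanis and \v Si\v ska \cite{GSS} obtained the conclusions of \cite{GM} for a tamed explicit scheme. Their drift is the sum of a coercive operator of linear growth and a lower order superlinear one. That setting neither contains nor is contained in ours.

The existence theory has also been extended. Liu and R\"ockner \cite{LR} let the monotonicity constant depend on the $V$-norm of one of the two arguments. Gradient noise is admitted in this framework in \cite{NS} under a stronger coercivity condition, and in \cite{GG} under a stronger growth condition. Dependence on both arguments, called full local monotonicity, was considered by Liu \cite{Li} and, for multiplicative noise, by R\"ockner, Shang and Zhang \cite{RSZ}. In \cite{RSZ} the embedding $V\hookrightarrow H$ is compact, and $B$ is either continuous and of linear growth in $H$ or subject to a smallness condition. Agresti and Veraar \cite{AV} avoid these restrictions for quasilinear equations with locally Lipschitz coefficients, when $p=2$ and $V$ is a Hilbert space.

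We assume only full local monotonicity, coercivity, hemicontinuity and a local growth condition on $A$, with any $p\in\,]1,\infty[$, and prove the following.
\begin{enumerate}
\item Equation \eqref{u} has a unique solution.
\item The implicit approximations converge to it in $H$, uniformly in time, in probability. Under the assumptions of \cite{GM}, and under weaker ones, the uniform error tends to zero in mean square.
\item Let $c_n$ be the best constant in the inequality $|v|_V\leq c_n|v|_H$ on $V_n$, and let the coercivity constant be independent of time. Then the explicit approximations, without taming, converge uniformly in probability if
\[
\delta_m=o(c_n^{-2})\quad\text{for }1<p\leq2,\qquad\qquad
\delta_m=O(c_n^{-p})\quad\text{for }p>2 .
\]
\item This condition is sharp for every triple, every sequence $(V_n)$ and every $p$. Whenever it is violated, convergence fails for some deterministic autonomous equation of our class.
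\end{enumerate}

Two observations underlie the positive results. First, if one argument has a much larger $V$-norm than the other, then coercivity alone makes the monotonicity form negative. On balls of $H$, full local monotonicity therefore reduces to a one-sided condition as in \cite{LR}, with an additional dissipative term (Lemma \ref{onesided}). Second, by a duality argument, the solution can be approximated together with its drift and its martingale part by finite dimensional processes (Proposition \ref{density}). This lets us compare the schemes directly with the solution, although the solution has no additional regularity and the projections onto $V_n$ need not be uniformly bounded in $V$.

The assumptions, the schemes and the theorems are given in Section 2, and the proofs in Section 3. Two auxiliary results are proved in the Appendix. The letter $C$ stands for constants whose value may differ at each occurrence.

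\section{Description of the results}

Let $V$ be a separable reflexive real Banach space with a dense and continuous embedding into a Hilbert space $H\equiv H^*$. We write $(\cdot,\cdot)$ for the inner product of $H$ and $\la\cdot,\cdot\ra$ for the duality of $V$ and $V^*$. The stochastic basis $(\Omega,\F,(\F_t),P)$ satisfies the usual conditions and carries independent $(\F_t)$-Wiener processes $W^j$, whose number $r$ is finite or countably infinite. Let $H^r$ be the space of families $b=(b^j)$ in $H$ with $|b|^2:=\sum_j|b^j|_H^2<\infty$, and write $b\,dW=\sum_jb^j\,dW^j$.

Fix $T>0$, $p\in\,]1,\infty[$ and $q=p/(p-1)$. The initial value $u_0$ is any $\F_0$-measurable $H$-valued random variable. The maps
\[
A:[0,T]\times\Omega\times V\to V^*,\qquad B:[0,T]\times\Omega\times V\to H^r
\]
are measurable for the product of the progressive $\sigma$-field and the Borel $\sigma$-field of $V$. Let $\lambda:\,]0,T]\to\,]0,\infty[$ be an integrable function, and let $K\geq\lambda$ be a progressive process with $\int_0^TK_t\,dt<\infty$ a.s. Set
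\begin{align*}
\Phi_t(x)&:=K_t+\lambda(t)|x|_V^p,\\
D_t(x,y)&:=2\la x-y,A_t(x)-A_t(y)\ra+|B_t(x)-B_t(y)|^2 .
\end{align*}
We suppose that there are constants $L_R$, $R>0$, such that almost surely the following hold for all $t\in\,]0,T]$ and $x,y,z\in V$.
\medskip

{\bf (C1)} ({\it Full local monotonicity}) If $|x|_H,|y|_H\leq R$, then
\[
D_t(x,y)\leq L_R\big(\Phi_t(x)+\Phi_t(y)\big)|x-y|_H^2 .
\]

{\bf (C2)} ({\it Coercivity})
$\;2\la x,A_t(x)\ra+|B_t(x)|^2+\lambda(t)|x|_V^p\leq K_t(1+|x|_H^2)$.
\medskip

{\bf (C3)} ({\it Hemicontinuity})
$\;\la z,A_t(x+\eps y)\ra\to\la z,A_t(x)\ra$ as $\eps\to0$.
\medskip

{\bf (C4)} ({\it Local growth}) If $|x|_H\leq R$, then
$\lambda^{1-q}(t)|A_t(x)|_{V^*}^q\leq L_R\Phi_t(x)$.
\medskip

\noindent The next three conditions, in which $L\geq1$ is a constant, are used only for convergence in the mean.
\medskip

{\bf (C5)} $K$ is non-random and $E|u_0|_H^2<\infty$.
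\smallskip

{\bf (C6)} $|B_t(x)|^2\leq L\big(\Phi_t(x)+K_t|x|_H^2\big)$ for all $x\in V$.
\smallskip

{\bf (C7)} $\lambda^{1-q}(t)|A_t(x)|_{V^*}^q\leq L\big(\Phi_t(x)+K_t|x|_H^2\big)$ for all $x\in V$.

\begin{rk}
The requirement $K\geq\lambda$ is no restriction, since $K$ can be enlarged. Conditions (C2) and (C7) imply (C6) with another constant. The assumptions of \cite{GM} imply all of (C1)--(C7). Hypotheses (H1)--(H4) of \cite{RSZ} imply (C1)--(C4) with a constant $\lambda$. They are verified there for, among others, the $p$-Laplace, porous medium, two-dimensional Navier--Stokes and Cahn--Hilliard equations.
\end{rk}

\begin{Def}
A solution of \eqref{u} is a continuous adapted $H$-valued process $u$ such that, almost surely, $u_t\in V$ for almost every $t$, $\int_0^T\lambda(t)|u_t|_V^p\,dt<\infty$, and \eqref{u} holds in $V^*$ for all $t\in[0,T]$.
\end{Def}

The integrals in \eqref{u} then exist by \eqref{bounds} below.

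\begin{Th}\label{exist}
Under (C1)--(C4), equation \eqref{u} has one and only one solution $u$.
\end{Th}

For the discretization in space we fix subspaces $V_n$ with the following property.
\medskip

{\bf (H)} The $V_n$ are non-zero finite dimensional subspaces of $V$, $V_n\subset V_{n+1}$, and their union is dense in $V$.
\medskip

\noindent For $y\in V^*$ let $\Pi_ny\in V_n$ be defined by $(v,\Pi_ny)=\la v,y\ra$ for all $v\in V_n$. On $H$ this is the orthogonal projection, and on $H^r$ it acts componentwise. Set
\[
c_n:=\max\{|v|_V:\ v\in V_n,\ |v|_H=1\},\qquad\text{so that}\qquad |\Pi_ny|_H\leq c_n|y|_{V^*}.
\]
For $m\geq1$ let $\delta_m=T/m$, $t_i=i\delta_m$, $I_i=\,]t_{i-1},t_i]$ and $\Delta_iW=W_{t_{i+1}}-W_{t_i}$. Let $\kappa(t)=t_i$ for $t\in I_i$. Define $\alpha_0=\beta_0=0$ and, for $1\leq i\leq m$ and $x\in V$,
\[
\alpha_i(x):=\Pi_n\int_{I_i}A_s(x)\,ds,\qquad
\beta_i(x):=\frac1{\delta_m}\,\Pi_n\int_{I_i}B_s(x)\,ds,
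\]
\[
k_i:=\int_{I_i}K_s\,ds,\qquad \lambda_i:=\int_{I_i}\lambda(s)\,ds,\qquad \Lambda_m:=\max_{1\leq i\leq m}\lambda_i .
\]
All approximations are extended to $[0,T]$ as constants on the intervals $[t_i,t_{i+1}[$.

\subsection{Explicit space-time discretization}
The explicit scheme of \cite{GM} starts from $u^n_m(t_0)=\Pi_nu_0$ and reads
\begin{equation}\label{explicit}
u^n_m(t_{i+1})=u^n_m(t_i)+\alpha_i\big(u^n_m(t_i)\big)+\beta_i\big(u^n_m(t_i)\big)\Delta_iW,\qquad 0\leq i<m .
\end{equation}

\begin{Th}\label{thexp}
Assume (C1)--(C4) and (H). Let $n,m\to\infty$ along a sequence for which
\begin{equation}\label{CFL}
\Lambda_m\,c_n^2\to0\qquad\text{and}\qquad \sup\Lambda_m\,c_n^p<\infty .
\end{equation}

(i) We have $\sup_{t\leq T}|u^n_m(t)-u_t|_H\to0$ in probability.

(ii) If $p\leq2$ and (C5), (C7) hold, then $E\sup_{t\leq T}|u^n_m(t)-u_t|_H^2\to0$, and $u^n_m(\kappa(\cdot))\to u$ weakly in $L^p(\lambda\,dt\times P;V)$.
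\end{Th}

Since $\Lambda_m\to0$, the first condition in \eqref{CFL} implies the second when $p\leq2$, and the second implies the first when $p>2$. For constant $\lambda$ one can replace $\Lambda_m$ by $\delta_m$, and then the theorem has a converse.

\begin{Th}\label{thsharp}
Let the triple, the spaces $V_n$ satisfying (H), and $p\in\,]1,\infty[$ be arbitrary. Let $n,m\to\infty$ along a sequence for which $\delta_mc_n^2\not\to0$ or $\sup\delta_mc_n^p=\infty$. Then there are $u_0\in H$ and an operator $A:V\to V^*$, independent of $(t,\omega)$, such that (C1)--(C7) hold with $B=0$ and with constant $\lambda$ and $K$, and $\sup_{t\leq T}|u^n_m(t)-u_t|_H$ does not tend to $0$.
\end{Th}

\begin{Ex}
We always have $c_n^2\leq\sum_k|e_k|_V^2$, where $(e_k)$ is an $H$-orthonormal basis of $V_n$. Thus \eqref{CFL} follows from the step size condition of \cite{GM}, where $p=2$ and $\lambda\leq1$. Let now $\lambda$ be constant, let $V=W^{1,p}_0(\mathcal O)$ and $H=L^2(\mathcal O)$ for a bounded polyhedral domain $\mathcal O\subset\mathbb R^d$ and $p\geq2$, and use piecewise linear elements on nested quasi-uniform meshes of size $h$. Then $c_n$ is of order $h^{-1-d(1/2-1/p)}$. For $p=2$, condition \eqref{CFL} reads $\delta_m=o(h^2)$, whereas that of \cite{GM} reads $\delta_m=o(h^{d+2})$. For $p>2$ it reads $\delta_m=O(h^{p+d(p-2)/2})$.
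\end{Ex}

\subsection{Implicit discretization schemes}
An implicit approximation starts from $u^{n,m}(t_0)=\Pi_nu_0$ and consists of $\F_{t_i}$-measurable random variables $u^{n,m}(t_i)\in V_n$, $1\leq i\leq m$, such that
\begin{equation}\label{implicit}
u^{n,m}(t_{i+1})=u^{n,m}(t_i)+\alpha_{i+1}\big(u^{n,m}(t_{i+1})\big)+\beta_i\big(u^{n,m}(t_i)\big)\Delta_iW,\qquad 0\leq i<m .
\end{equation}
On the event $\{k_{i+1}>1/2\}$ we set $u^{n,m}(t_{i+1})=0$ instead. If $K$ is non-random, these events are empty for large $m$. We also allow $n=\infty$, with $V_\infty=V$ and $\Pi_\infty$ the identity, which gives the discretization in time only. These are the implicit schemes of \cite{GM}, except that there the value at $t_0$ is set to $0$.

For $n<\infty$ an implicit approximation always exists (Lemma \ref{cont}). It need not be unique, and the next theorem applies to every choice. For $n=\infty$, existence for large $m$ is proved in \cite{GM} under the assumptions of that paper. In our generality we do not assert it, and the theorem applies whenever an approximation exists.

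\begin{Th}\label{thimp}
Assume (C1)--(C4) and (H). Let $m\to\infty$, and let $n\to\infty$ in an arbitrary way or $n=\infty$.

(i) We have $\sup_{t\leq T}|u^{n,m}(t)-u_t|_H\to0$ in probability.

(ii) If (C5) holds, then $E\sup_{t\leq T}|u^{n,m}(t)-u_t|_H^s\to0$ for every $0<s<2$, and $u^{n,m}(\kappa(\cdot))\to u$ weakly in $L^p(\lambda\,dt\times P;V)$.

(iii) If (C5) and (C6) hold, then $E\sup_{t\leq T}|u^{n,m}(t)-u_t|_H^2\to0$.
\end{Th}

\begin{rk}
The mean square statements need some restriction even for $V=H=\mathbb R$. The equation $du=-\frac12u^3dt+u^2dW$, $u_0=1$, satisfies (C1)--(C5) with $p=2$. Here $Y=u^2$ solves $dY=2Y^{3/2}dW$, a well-known strict local martingale, so $E\sup_tu_t^2=\infty$. Hence (C6) cannot be omitted in Theorem \ref{thimp}(iii). For $p>2$ the equation $du=-|u|^{p-2}u\,dt+dW$, $u_0=0$, satisfies (C1)--(C7), but the second moments of its explicit Euler approximations diverge \cite{HJK}. Hence Theorem \ref{thexp}(ii) is false for $p>2$.
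\end{rk}

\section{Proof of the results}

Conditions (C1)--(C4) and (H) are in force until the end of Subsection \ref{secmean}. We often omit the time variable. We denote by $\cL^p_X(\varphi)$ the space of progressive $X$-valued processes $x$ with $E\int_0^T|x_t|_X^p\,\varphi_t\,dt<\infty$. The spaces $\cL^p_V(\lambda)$ and $\cL^q_{V^*}(\lambda^{1-q})$ are dual to each other under the pairing $E\int_0^T\la\cdot,\cdot\ra\,dt$.

By an {\it It\^o process} we mean a process $x_t=Z_t+\int_0^ta_s\,ds$ with the following properties: $Z$ is $H$-valued, adapted and c\`adl\`ag, $Z-Z_0$ is a locally square integrable martingale, $a$ is progressive and $V^*$-valued, $x\in V$ almost everywhere for $dt\times P$, and
\[
\int_0^T\big(\lambda|x|_V^p+\lambda^{1-q}|a|_{V^*}^q\big)\,dt<\infty\quad\text{a.s.}
\]
By \cite[Theorem 1]{GK}, applied with the increasing process $\int_0^t\lambda\,ds$, such a process is $H$-valued and c\`adl\`ag, it is continuous if $Z$ is, and
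\begin{equation}\label{ito}
|x_t|_H^2=|Z_0|_H^2+2\int_0^t\la x_s,a_s\ra\,ds+2\int_0^t(x_{s-},dZ_s)+[Z-Z_0]_t .
\end{equation}

Every separable Banach space has an equivalent norm which is G\^ateaux differentiable away from $0$; see \cite[Chapter II]{DGZ}. We fix such a norm on $V$, with $|x|_V\leq\|x\|\leq c_*|x|_V$, and let $F:V\to V^*$ be the derivative of $\|\cdot\|^p/p$. The G\^ateaux derivative of a continuous convex function is monotone and continuous from the norm to the weak topology. Moreover,
\[
\la x,F(x)\ra\geq|x|_V^p,\qquad |F(x)|_{V^*}\leq C|x|_V^{p-1}.
\]

\subsection{Reduction to a one-sided monotonicity condition}

\begin{lem}\label{onesided}
For every $R$ there is a constant $C_R$ such that almost surely, for all $t$ and all $x,y\in V$ with $|x|_H,|y|_H\leq R$,
\begin{equation}\label{bounds}
2\la x,A(x)\ra+|B(x)|^2+\Phi(x)\leq C_RK,\qquad
\lambda^{1-q}|A(x)|_{V^*}^q+|B(x)|^2\leq C_R\Phi(x),
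\end{equation}
\begin{equation}\label{key}
D(x,y)+\tfrac12\big(\Phi(x)-C_R\Phi(y)\big)^+\leq C_R\,\Phi(y)\,|x-y|_H^2 .
\end{equation}
\end{lem}

\begin{proof}
By (C4), $|\la y,A(x)\ra|\leq C\,\Phi(y)^{1/p}\Phi(x)^{1/q}$. Taking $y=x$ and using (C2) we get \eqref{bounds}. Now expand $D(x,y)$. Using only \eqref{bounds} at $x$ and at $y$, and Young's inequality, we obtain
\begin{align}
D(x,y)&\leq-\Phi(x)+CK-2\la y,A(x)\ra-2\la x,A(y)\ra+2|B(x)|\,|B(y)|\nonumber\\
&\leq-\Phi(x)+CK+C\sum_{\theta\in\{1/p,\,1/q,\,1/2\}}\Phi(x)^{\theta}\,\Phi(y)^{1-\theta}\nonumber\\
&\leq-\tfrac12\big(\Phi(x)-C'\Phi(y)\big)\label{relcoer}
\end{align}
with a constant $C'$. If $\Phi(x)\geq C'\Phi(y)$, this gives \eqref{key} for any $C_R\geq C'$. If $\Phi(x)<C'\Phi(y)$, the positive part in \eqref{key} vanishes, and (C1) gives $D(x,y)\leq L_R(C'+1)\Phi(y)|x-y|_H^2$.
\end{proof}

\subsection{Existence and uniqueness of the solution}
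We prove Theorem \ref{exist}. Step 3 below is the monotonicity method with an exponential weight, as in \cite{LR}. Lemma \ref{onesided} makes it possible to choose a weight which does not depend on the approximations.
\smallskip

{\it Step 1. Uniqueness.} Let $u$ and $u'$ be continuous It\^o processes which, on an event $\Gamma\in\F_0$, satisfy \eqref{u} up to a stopping time $\sigma$. Stop the process
\[
1_\Gamma\exp\Big(-C_R\int_0^t\Phi(u)\,ds\Big)|u'_t-u_t|_H^2
\]
at $\sigma$, or earlier if $|u|_H$ or $|u'|_H$ reaches $R$. By \eqref{ito} and \eqref{key} we obtain a non-negative local supermartingale starting from $0$, which therefore vanishes. As $R$ is arbitrary, $u=u'$ on $[0,\sigma]$ on the event $\Gamma$.
\smallskip

{\it Step 2. Truncation.} Fix an integer $R\geq1$. Let $\hat u_0=u_01_{\{|u_0|_H<R\}}$ and
\[
\tau_R=T\wedge\inf\Big\{t:\ |u_0|_H+\int_0^tK\,ds\geq R\Big\}.
\]
Put $h_t(x)=1\wedge(|x|_H-R-2)^+$ for $t\leq\tau_R$ and $h_t(x)=1$ for $t>\tau_R$. Set
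\[
\chi=1-h^2,\qquad \hat A=\chi A-(1-\chi)\lambda F,\qquad \hat B=\chi B,
\]
and define $\hat D$ from $(\hat A,\hat B)$ as $D$ is defined from $(A,B)$. The pair $(\hat A,\hat B)$ satisfies \eqref{bounds} for all $x\in V$, with a constant depending on $R$, and with $K$ replaced by $K1_{\{t\leq\tau_R\}}$ (also in $\Phi$). Furthermore,
\begin{equation}\label{hatmono}
\hat D_t(x,y)\leq C\,\Phi_t(y)|x-y|_H^2\qquad\text{for }t\leq\tau_R,\quad x,y\in V,\quad |y|_H\leq R+1 .
\end{equation}
Indeed, for $|x|_H\leq R+2$ we have $\hat D(x,y)=D(x,y)$ and \eqref{key} applies. Otherwise $|x-y|_H\geq1$, and the computation \eqref{relcoer} for $(\hat A,\hat B)$ gives $\hat D(x,y)\leq C\Phi(y)$.

Consider in $V_n$ the equation
\begin{equation}\label{galerkin}
du^n=\Pi_n\hat A(u^n)\,dt+\sum_{j\leq n\wedge r}\Pi_n\hat B^j(u^n)\,dW^j,\qquad u^n_0=\Pi_n\hat u_0 .
\end{equation}
Its coefficients are continuous on $V_n$ by Lemma \ref{cont}. If $h(x)\geq h(y)$, then the convexity of $|\cdot|^2$ and the inequality $(h(x)^2-h(y)^2)^2\leq4h(x)^2|x-y|_H^2$ give
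\[
|\hat B(x)-\hat B(y)|^2\leq\chi(x)|B(x)-B(y)|^2+4|x-y|_H^2|B(y)|^2 .
\]
Since $F$ is monotone, it follows that
\[
\hat D(x,y)\leq\chi(x)D(x,y)+4|x-y|_H|x-y|_V|A(y)+\lambda F(y)|_{V^*}+4|x-y|_H^2|B(y)|^2 .
\]
So on each bounded subset of $V_n$ we have $\hat D(x,y)\leq CK|x-y|_H^2$ and $|\Pi_n\hat A(x)|_H+|\hat B(x)|^2\leq CK$. A finite dimensional equation with continuous coefficients satisfying these two local bounds and the coercivity bound in \eqref{bounds} has a unique solution on $[0,T]$. This is Krylov's theorem; see \cite{K} or \cite[Theorem 3.1.1]{LRb}.

While $|u^n|_H>R+3$, the noise in \eqref{galerkin} vanishes and $|u^n|_H$ does not increase. Hence $|u^n|_H\leq R+3$ at all times. By It\^o's formula and \eqref{bounds}, the sequences $u^n$, $a^n:=\hat A(u^n)$ and $b^n:=\hat B(u^n)$ are bounded in $\cL^p_V(\lambda)$, $\cL^q_{V^*}(\lambda^{1-q})$ and $\cL^2_{H^r}(1)$, respectively. Along a subsequence they converge weakly to $u$, $a$ and $b$. Test \eqref{galerkin} with bounded $V_N$-valued random variables, and use that the Lebesgue and It\^o integrals are weakly continuous linear maps. This shows, for every stopping time $\sigma\leq T$, that
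\[
u^n_\sigma\to\hat u_0+\int_0^\sigma a\,ds+\int_0^\sigma b\,dW\quad\text{weakly in }L^2(\Omega;H).
\]
Therefore $u$ can be identified with the continuous It\^o process $\hat u_0+\int_0^ta\,ds+\int_0^tb\,dW$.
\smallskip

{\it Step 3. Identification of the limit.} Let $\sigma=\tau_R\wedge\inf\{t:|u_t|_H\geq R\}$. Let $y=u-\eps z$, where $\eps\in[0,1]$ and $z$ is a progressive $V$-valued process with $|z|_V+|z|_H\leq1$. On $[0,\sigma]$ we have $|y|_H\leq R+1$ and $\Phi(y)\leq2^p\Phi(u)$. With the constant of \eqref{hatmono}, put $\rho=2^pC\Phi(u)$ and $\varphi_t=\exp(-\int_0^t\rho\,ds)$. Then
\begin{equation}\label{minty}
E\int_0^\sigma\varphi\,\Big[2\la u^n-y,a^n-A(y)\ra+|b^n-B(y)|^2-\rho|u^n-y|_H^2\Big]dt\leq0 .
\end{equation}
Expand the left side. The terms which are linear in $(u^n,a^n,b^n)$ converge. For the term containing $\rho\,(u^n,y)$, this uses the uniform bound on $|u^n|_H$ and $E\int_0^\sigma\rho\,dt<\infty$. For the quadratic terms, It\^o's formula for $u^n$ and for $u$ gives
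\begin{align*}
\liminf_nE\int_0^\sigma\varphi\big[2\la u^n,a^n\ra+|b^n|^2-\rho|u^n|_H^2\big]dt
&\geq\liminf_nE\varphi_\sigma|u^n_\sigma|_H^2-E|\hat u_0|_H^2\\
&\geq E\varphi_\sigma|u_\sigma|_H^2-E|\hat u_0|_H^2\\
&=E\int_0^\sigma\varphi\big[2\la u,a\ra+|b|^2-\rho|u|_H^2\big]dt .
\end{align*}
Thus \eqref{minty} holds with $(u,a,b)$ in place of $(u^n,a^n,b^n)$. The choice $\eps=0$ gives $b=B(u)$ on $[0,\sigma]$. For $\eps>0$ we drop the term containing $B$, divide by $\eps$ and let $\eps\to0$. By (C3), (C4) and dominated convergence, $E\int_0^\sigma\varphi\la z,a-A(u)\ra\,dt\leq0$. As $z$ is arbitrary, $a=A(u)$ on $[0,\sigma]$.
\smallskip

{\it Step 4. Removal of the truncation.} Write $u^{(R)}$ and $\sigma_R$ for $u$ and $\sigma$. On $\{|u_0|_H<R\}$ the process $u^{(R)}$ satisfies \eqref{u} up to $\sigma_R$, and elsewhere $\sigma_R=0$. By Step 1, the times $\sigma_R$ increase with $R$, and $u^{(R+1)}=u^{(R)}$ on $]0,\sigma_R]$. By (C2), the process $\exp(-\int_0^tK\,ds)(1+|u^{(R)}_t|_H^2)$ stopped at $\sigma_R$ is a non-negative local supermartingale. Hence for $R>2c$
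\[
P\Big(\sigma_R<T,\ |u_0|_H\leq c,\ \int_0^TK\,dt\leq c\Big)\leq e^c(1+c^2)R^{-2}.
\]
So almost surely $\sigma_R=T$ for all large $R$, and $\lim_Ru^{(R)}$ is a solution of \eqref{u}. \qed

\subsection{Convergence of the schemes in probability}
We call an It\^o process $v_t=Z^v_t+\int_0^ta^v_s\,ds$ {\it elementary} if, for some $N$, the martingale $Z^v$ and the process $a^v/\lambda$ are bounded and $V_N$-valued. The next proposition is a stochastic counterpart of the density of smooth functions in the solution spaces of parabolic equations. Its proof is in the Appendix.

\begin{prop}\label{density}
Let $x_t=Z_t+\int_0^ta_s\,ds$ be an It\^o process. Let $\tau\leq T$ be a stopping time such that $Z_{\cdot\wedge\tau}$ is a square integrable martingale and $E\int_0^\tau(\lambda|x|_V^p+\lambda^{1-q}|a|_{V^*}^q)\,dt<\infty$. Then for every $\varkappa>0$ there is an elementary process $v$, with $Z^v=Z^v_{\cdot\wedge\tau}$, such that
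\[
E|Z_\tau-Z^v_\tau|_H^2+E\int_0^\tau\big(\lambda|x-v|_V^p+\lambda^{1-q}|a-a^v|_{V^*}^q\big)dt+E\sup_{t\leq\tau}|x_t-v_t|_H^2\leq\varkappa .
\]
\end{prop}

We treat both schemes at once. Let $\vartheta=1$ and $U_i=u^n_m(t_i)$ in the explicit case, and $\vartheta=0$ and $U_i=u^{n,m}(t_i)$ in the implicit case. Write $\alpha_i=\alpha_i(U_i)$, $\beta_i=\beta_i(U_i)$ and $E_i=E(\,\cdot\,|\F_{t_i})$, and set
\[
X_{i+1}:=U_i+\vartheta\alpha_i+\beta_i\Delta_iW,\qquad 0\leq i<m .
\]
Then $X_1=\Pi_nu_0$. For $i\geq1$, on the event $\{k_i\leq1/2\}$, we have $X_i+\alpha_i=U_i+\vartheta\alpha_i$. On this event, for all $w,w'\in V_n$,
\begin{align}
|X_i+\alpha_i-w|_H^2-|X_i-w+w'|_H^2
&=2(U_i+\vartheta\alpha_i-w,\alpha_i-w')-|\alpha_i-w'|_H^2\nonumber\\
&\leq2(U_i-w,\alpha_i-w')+\vartheta|\alpha_i|_H^2 .\label{energy}
\end{align}
On the same event
\begin{equation}\label{UX}
1+|U_i|_H^2\leq2(1+|X_i|_H^2).
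\end{equation}
This is trivial for $\vartheta=1$, and for $\vartheta=0$ it follows from (C2) and \eqref{energy} with $w=w'=0$. Finally, for $n<\infty$, H\"older's inequality gives
\begin{equation}\label{alpha}
|\alpha_i|_H^2\leq c_n^2\,\lambda_i^{2/p}\Big(\int_{I_i}\lambda^{1-q}|A(U_i)|_{V^*}^q\,ds\Big)^{2/q}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thexp}(i) and \ref{thimp}(i)]
{\it Step 1. Localization.} Fix $R\geq1$, and let
\[
\Gamma=\{|u_0|_H<R\},\qquad \tau=T\wedge\inf\Big\{t:\ |u_t|_H+\int_0^t\Phi(u)\,ds\geq R\Big\}.
\]
Then $\Gamma=\{\tau>0\}$, and $P(\tau<T)\to0$ as $R\to\infty$. Put $a=A(u)$, $b=B(u)1_{]0,\tau]}$ and $Z_t=1_\Gamma u_0+\int_0^tb\,dW$.

We choose three small parameters in this order: $\eps\in\,]0,1]$, then $\eta\in\,]0,\eps^p/2]$, then $\varkappa>0$. Below, the constants $C$ may depend on $R$ and on the supremum in \eqref{CFL}, but not on $\eps,\eta,\varkappa,n,m$. The constants $C_\eta$ may also depend on $\eta$.

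By \eqref{bounds}, Proposition \ref{density} applies to $1_\Gamma u$, $\tau$ and $\varkappa$. Let $v$ be the resulting elementary process, with values in $V_N$. Set $v_i=v_{t_i}$ and $\alpha^v_i=\int_{I_i}a^v\,ds$. We take $n\geq N$, and $m$ so large that $|\alpha_i^v|_H\leq\eps$ for all $i$. For $1\leq i\leq m$ define
\[
e_i=X_i-v_i+\alpha_i^v,\qquad e_i'=X_i+\alpha_i-v_i,\qquad
g_i=\int_{I_i}\Phi(u)\,ds,\qquad G_i=\int_{I_i}\Phi(U_i)\,ds,
\]
\[
\Omega_i=\Big\{t_i\leq\tau,\ \ \sup_{t\leq t_i}|u_t-v_t|_H\leq\eps,\ \ \max_{j\leq i}|e_j|_H\leq\eps,\ \ \max_{j\leq i}g_j\leq\eta\Big\}\in\F_{t_i}.
\]
On $\Omega_i$ we have $k_i\leq g_i\leq1/2$ and $|X_i|_H\leq R+3$, so $|U_i|_H\leq2(R+3)$ by \eqref{UX}. Thus Lemma \ref{onesided} applies to $x=U_i$ and $y=u_s$, for almost every $s\in I_i$, with the constant $C_0:=C_{2(R+3)}$. Put
\[
Q_i=(G_i-C_0g_i)^+,\qquad\text{so that}\qquad G_i\leq Q_i+C_0g_i .
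\]

{\it Step 2. The use of the step size condition.} Let $\mu=1$ if $p\leq2$ and $\mu=1-2/p$ if $p>2$. We claim that, for small $\eps$ and $\eta$, and far enough along the sequence $(n,m)$,
\begin{equation}\label{production}
\vartheta|\alpha_i|_H^2\leq\tfrac14Q_i+C\eta^\mu g_i\qquad\text{on }\Omega_i .
\end{equation}
Only the explicit scheme is concerned. By \eqref{alpha} and (C4), $|\alpha_i|_H^2\leq Cc_n^2\lambda_i^{2/p}G_i^{2/q}$.

Let $p\leq2$. Since $2/q\leq1$ and $G_i\geq\lambda_i$, we get $|\alpha_i|_H^2\leq C\Lambda_mc_n^2\,G_i$. By \eqref{CFL} this is eventually at most $\eta G_i\leq\eta Q_i+C_0\eta g_i$.

Let $p>2$. Then $|\alpha_i|_H^2\leq C(\Lambda_mc_n^p)^{2/p}G_i^{1+\mu}\leq CG_i^{1+\mu}$. If $G_i\leq2C_0g_i$, this is at most $C\eta^\mu g_i$. Otherwise $G_i\leq2Q_i$. Now $U_i=e_i+v_i-\alpha^v_i$, where $e_i\in V_n$ and $|e_i|_H\leq\eps$, and where $v_i-\alpha_i^v$ is bounded in $V$ uniformly in $i$, $m$ and $\omega$. Hence for large $m$
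\[
G_i=k_i+\lambda_i|U_i|_V^p\leq\eta+2^p\Lambda_m\big(c_n^p\eps^p+|v_i-\alpha_i^v|_V^p\big)\leq C\eps^p .
\]
So $|\alpha_i|_H^2\leq C\eps^{p-2}Q_i$, which is at most $Q_i/4$ for small $\eps$. This proves \eqref{production}.
\smallskip

{\it Step 3. The drift step.} We work on $\Omega_i$. By \eqref{energy} with $w=v_i$ and $w'=\alpha_i^v$,
\[
|e_i'|_H^2\leq|e_i|_H^2+2\int_{I_i}\la U_i-v_i,A(U_i)-a^v\ra\,ds+\vartheta|\alpha_i|_H^2 .
\]
The projection $\Pi_n$ has disappeared because $U_i-v_i\in V_n$. The integrand equals
\[
\la U_i-u,A(U_i)-a\ra+\la u-v_i,A(U_i)-a\ra+\la U_i-u,a-a^v\ra+\la u-v_i,a-a^v\ra .
\]
By \eqref{bounds} and Young's inequality, the sum of the last three terms is at most $\eta(\Phi(U_i)+\Phi(u))+C_\eta\Xi$, where
\[
\Xi_s:=\lambda(s)|u_s-v_{\kappa(s)}|_V^p+\lambda^{1-q}(s)|a_s-a^v_s|_{V^*}^q .
\]
Set
\[
J_i=\int_{I_i}|B(U_i)-B(u)|^2ds,\qquad d_i=|\alpha_i^v|_H+\sup_{s\in I_i}|v_i-u_s|_H .
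\]
We have $J_i\leq C(G_i+g_i)$. Also $|U_i-u_s|_H\leq|e_i|_H+|e_i'|_H+d_i$ for $s\in I_i$, since $U_i-v_i$ equals $e_i-\alpha_i^v$ or $e_i'$. Hence \eqref{key} gives
\[
2\int_{I_i}\la U_i-u,A(U_i)-a\ra\,ds+J_i\leq-\tfrac12Q_i+Cg_i\big(|e_i|_H^2+|e_i'|_H^2+d_i^2\big).
\]
Combining these estimates with \eqref{production}, we find
\begin{align*}
|e_i'|_H^2+(1+\eta)J_i\leq{}&|e_i|_H^2+Cg_i\big(|e_i|_H^2+|e_i'|_H^2+d_i^2+\eta^\mu\big)\\
&+C_\eta\int_{I_i}\Xi\,ds-\big(\tfrac14-C\eta\big)Q_i .
\end{align*}
For small $\eta$ the last term can be dropped. Since $g_i\leq\eta$, the term $Cg_i|e'_i|_H^2$ can be absorbed on the left. Thus, on $\Omega_i$,
\begin{equation}\label{step}
|e_i'|_H^2+(1+\eta)J_i\leq(1+C_1g_i)|e_i|_H^2+\varrho_i,\qquad
\varrho_i:=C(\eta^\mu+d_i^2)g_i+C_\eta\int_{I_i}\Xi\,ds,
\end{equation}
where $C_1$ is a constant of the same kind as $C$. We may assume that $C_1\eta\leq1$.

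The process $v$ is bounded and right continuous in $V$, so $\limsup E\int_0^\tau\Xi\,ds\leq\varkappa$. On $\Gamma$ the process $u$ is bounded and continuous in $H$ on $[0,\tau]$, so $\limsup E\max_{t_i\leq\tau}d_i^2\leq\varkappa$. Here and below $i\geq1$, and empty maxima and sums are $0$. Since $\sum_{t_i\leq\tau}g_i\leq R$, we get
\begin{equation}\label{rem}
\limsup_{n,m}E\sum_{t_i\leq\tau}\varrho_i\leq C\eta^\mu+C_\eta\varkappa .
\end{equation}

{\it Step 4. The noise step.} For $1\leq i<m$ let $\bar b_i=\delta_m^{-1}\int_{I_i}b\,ds$ and
\[
\nu_i=\Pi_n\bar b_i\,\Delta_iW-(Z^v_{t_{i+1}}-Z^v_{t_i}).
\]
On $\Omega_i$ we have $e_{i+1}=e_i'+(\beta_i-\Pi_n\bar b_i)\Delta_iW+\nu_i$. The variable $e_i'$ is $\F_{t_i}$-measurable, the other two terms have conditional mean zero, and $\delta_m|\beta_i-\Pi_n\bar b_i|^2\leq J_i$. Therefore
\begin{equation}\label{noise}
E_i|e_{i+1}|_H^2\leq|e_i'|_H^2+(1+\eta)J_i+2\eta^{-1}E_i|\nu_i|_H^2\qquad\text{on }\Omega_i .
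\end{equation}
By the orthogonality of martingale increments,
\[
\sum_{i=1}^{m-1}E|\nu_i|_H^2\leq2\sum_{i=1}^{m-1}E\int_{I_{i+1}}|\Pi_n\bar b_i-b_s|^2ds+2E|Z_\tau-Z^v_\tau|_H^2 .
\]
The delayed averaging and the projections $\Pi_n$ are contractions of $L^2(dt\times P;H^r)$ which converge strongly to the identity. Hence the first term on the right tends to $0$. Since $e_1=\Pi_nu_0-Z^v_{t_1}$ and $Z^v$ is right continuous, we obtain
\begin{equation}\label{nu}
\limsup_{n,m}\Big(E1_\Gamma|e_1|_H^2+\sum_{i=1}^{m-1}E|\nu_i|_H^2\Big)\leq3\varkappa .
\end{equation}

{\it Step 5. Conclusion.} Let $\iota$ be the first $i\geq1$ for which $\Omega_i$ fails, and $\iota=m$ if there is none. Let $\pi_i=\prod_{1\leq j<i}(1+C_1g_j)^{-1}$. The event $\{i<\iota\}$ is contained in $\Omega_i$, and both this event and $\pi_{i+1}$ are $\F_{t_i}$-measurable. By \eqref{step} and \eqref{noise},
\[
E_i\,\pi_{i+1}|e_{i+1}|_H^2\leq\pi_i|e_i|_H^2+\varrho_i+2\eta^{-1}E_i|\nu_i|_H^2\qquad\text{on }\{i<\iota\}.
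\]
We sum over $i$ and use $\pi_\iota\geq\exp(-C_1R)$, \eqref{rem} and \eqref{nu}. This gives
\begin{equation}\label{final}
\limsup_{n,m}E1_\Gamma|e_\iota|_H^2\leq C\eta^\mu+C_\eta\varkappa .
\end{equation}
Consider the event on which
\[
\tau=T,\quad\sup_{t\leq T}|u_t-v_t|_H\leq\eps,\quad\max_ig_i\leq\eta,\quad|e_\iota|_H\leq\eps,\quad\sum_i\varrho_i\leq\eps^2 .
\]
On it $\Omega_\iota$ holds, so $\iota=m$ and all $\Omega_i$ hold. Then $|e_i|_H\leq\eps$ and, by \eqref{step}, $|e_i'|_H^2\leq3\eps^2$. Hence $|U_i-u_{t_i}|_H\leq3\eps$ for $1\leq i\leq m$. Almost surely $\max_ig_i\to0$, because $\Phi(u)$ is integrable in time. By Chebyshev's inequality, \eqref{rem} and \eqref{final},
\[
\limsup_{n,m}P\Big(\max_{1\leq i\leq m}|U_i-u_{t_i}|_H>3\eps\Big)\leq P(\tau<T)+\eps^{-2}\big(C\eta^\mu+C_\eta\varkappa\big).
\]
Let $\varkappa\to0$ and then $\eta\to0$. The left side is thus at most $P(\tau<T)$ for all small $\eps$, and hence for all $\eps>0$. Now let $R\to\infty$. Since $U_0\to u_0$ and $u$ is continuous in $H$, the proof is complete.
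\end{proof}

\subsection{Convergence in the mean}\label{secmean}
Only the second moment of $u_0$ is finite, and $B$ may grow in $V$. We obtain uniform integrability from a conditional moment of order slightly above two.

\begin{lem}\label{moments}
Assume (C5). In the explicit case assume also $p\leq2$, (C7) and \eqref{CFL}. Put $\eps=1/(8L)$ if (C6) holds with constant $L$, and $\eps=0$ otherwise. Then, far enough along the sequence $(n,m)$,
\[
E\sum_{i=1}^m\lambda_i|U_i|_V^p\leq C,\qquad
P\Big(\max_{i\leq m}|U_i|_H^2>x(1+|u_0|_H^2)\,\Big|\,\F_0\Big)\leq Cx^{-1-\eps}\quad\text{for }x\geq1,
\]
with $C$ independent of $n$, $m$ and $x$.
\end{lem}

\begin{proof}
Let $m$ be so large that all $k_i\leq1/2$. Set
\[
S_i=1+|X_i|_H^2,\qquad\bar S_i=1+|X_i+\alpha_i|_H^2+\delta_m|\beta_i|^2,\qquad Y_i=\lambda_i|U_i|_V^p .
\]
In the explicit case, \eqref{alpha}, (C7) and the inequality $Y_i+k_iS_i\geq\lambda_i$ give
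\[
|\alpha_i|_H^2\leq C\Lambda_mc_n^2(Y_i+k_iS_i)\leq\tfrac12(Y_i+k_iS_i)
\]
eventually. So in both cases \eqref{energy} with $w=w'=0$, (C2) and \eqref{UX} yield
\begin{equation}\label{Sbar}
\bar S_i\leq(1+2k_i)S_i-\tfrac12Y_i .
\end{equation}
Since $E_iS_{i+1}=\bar S_i$ for $i<m$, the first estimate follows by summation.

Given $\F_{t_i}$, the vector $X_{i+1}$ is Gaussian with mean $X_i+\alpha_i$, and its covariance has trace $\delta_m|\beta_i|^2$. Hence
\[
E_i(S_{i+1}-\bar S_i)^2\leq4|X_i+\alpha_i|_H^2\,\delta_m|\beta_i|^2+2\delta_m^2|\beta_i|^4\leq4\bar S_i\,\delta_m|\beta_i|^2 .
\]
We apply the inequality $(1+t)^{1+\eps}\leq(1+t)(1+\eps t)$, $t\geq-1$, with $t=S_{i+1}/\bar S_i-1$, and get
\[
E_iS_{i+1}^{1+\eps}\leq\bar S_i^{1+\eps}+4\eps\bar S_i^{\eps}\delta_m|\beta_i|^2\leq\big(\bar S_i+4\eps\delta_m|\beta_i|^2\big)^{1+\eps}.
\]
Under (C6) we have $\delta_m|\beta_i|^2\leq L(Y_i+2k_iS_i)$. For either value of $\eps$, \eqref{Sbar} therefore gives $E_iS_{i+1}^{1+\eps}\leq((1+3k_i)S_i)^{1+\eps}$. Thus
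\[
\Big(\frac{S_i}{1+|u_0|_H^2}\prod_{1\leq j<i}(1+3k_j)^{-1}\Big)^{1+\eps},\qquad1\leq i\leq m,
\]
is a non-negative supermartingale whose first term is at most $1$. The maximal inequality and \eqref{UX} give the second estimate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thexp}(ii) and \ref{thimp}(ii), (iii)]
By Lemma \ref{moments}, the random variables $\max_i|U_i|_H^s$ are bounded in $L^1$ for every $s<2$, and hence uniformly integrable for every $s<2$. Suppose that (C6) holds, as it does under (C7), and write $\max_i|U_i|_H^2=(1+|u_0|_H^2)\Theta$. Then
\[
E(1+|u_0|_H^2)\,\Theta1_{\{\Theta>x\}}\leq Cx^{-\eps}E(1+|u_0|_H^2),
\]
so uniform integrability holds for $s=2$ too. In each case, part (i) and Fatou's lemma give $E\sup_t|u_t|_H^s<\infty$, and Vitali's theorem gives the convergence in the mean. Finally, the approximations evaluated at $\kappa(t)$ are bounded in the reflexive space $L^p(\lambda\,dt\times P;V)$ and converge to $u$ in measure in $H$. Hence $u$ is their only weak limit point.
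\end{proof}

\subsection{Necessity of the step size condition}
We prove Theorem \ref{thsharp}. For an autonomous $A$ and $B=0$, the scheme is $U_1=\Pi_nu_0$ and $U_{i+1}=U_i+\delta_m\Pi_nA(U_i)$ for $i\geq1$.

Suppose first that $\sup\delta_mc_n^p=\infty$, and take $A=-F$. The operators $\delta_m^{1/p}\Pi_n:H\to V$ have the unbounded norms $\delta_m^{1/p}c_n$. By the Banach--Steinhaus theorem there is $u_0\in H$ for which $\delta_m|\Pi_nu_0|_V^p$ is unbounded. Since
\[
|U_2|_H|u_0|_H\geq-(U_2,U_1)\geq\delta_m|\Pi_nu_0|_V^p-|u_0|_H^2,
\]
the approximations are not even uniformly bounded.

From now on $\delta_mc_n^p$ is bounded and, after passing to a subsequence, $\delta_mc_n^2\geq\theta>0$. Then $c_n\to\infty$ and $p\leq2$. We construct an equation with a constant solution for which the scheme oscillates in a high frequency direction. The oscillation will produce a drift in a fixed direction $e$.
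\smallskip

{\it Step 1. Choice of the directions.} For every $N$ and all large $n$ there is $v\in V_n$ with
\begin{equation}\label{vec}
v\perp V_N,\qquad|v|_V=1,\qquad|v|_H\leq2/c_n,\qquad\inf_{y\in V_N}|v-y|_V\geq1/3,
\end{equation}
where orthogonality refers to $H$. Indeed, take $v'\in V_n$ with $|v'|_V=1$ and $|v'|_H=1/c_n$. Then $|\Pi_Nv'|_V\leq c_N/c_n\to0$, so normalizing $v'-\Pi_Nv'$ gives the first three properties. The resulting vectors tend weakly to $0$ in $V$. If infinitely many of them were within $1/3$ of points of $V_N$, a limit point $y$ of those points would satisfy both $|y|_V\geq2/3$ and $|y|_V\leq1/3$.

Let $N_0=1$ and fix $e\in V_1$ with $|e|_H=1$. Suppose that $N_{k-1}$ is given. Choose a pair $(n_k,m_k)$ from our sequence, with $n_k>N_{k-1}$ and $m_k\geq k^2$, and a vector $v_k\in V_{n_k}$ satisfying \eqref{vec} for $N=N_{k-1}$ and $n=n_k$. Then choose $w_k$ satisfying \eqref{vec} for $N=n_k$ and some larger $n$.

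By the Hahn--Banach theorem there is a functional on $V_{n_k}$, of norm at most $3$, which vanishes on $V_{N_{k-1}}$ and equals $1$ at $v_k$. Give it the value $1$ at $w_k$. Its norm on $V_{n_k}\oplus\mathbb Rw_k$ is then at most $3\cdot4+3=15$, and we extend it to $V$ with this bound. The union of the $V_n$ is dense in $V^*$, and $I-\Pi_{N_{k-1}}$ is bounded on $V^*$. So, after multiplying by $31/30$ and approximating, we find $N_k>n_k$ and $\ell_k$ with
\[
w_k,\ell_k\in V_{N_k},\qquad\ell_k\perp V_{N_{k-1}},\qquad|\ell_k|_{V^*}\leq16,\qquad(\ell_k,v_k)\geq1,\qquad(\ell_k,w_k)\geq1 .
\]
It follows that $c_{n_k}/2\leq|\Pi_{n_k}\ell_k|_H\leq16c_{n_k}$. Set
\[
f_k=\frac{\Pi_{n_k}\ell_k}{|\Pi_{n_k}\ell_k|_H^2},\qquad\theta_k=\delta_{m_k}|\Pi_{n_k}\ell_k|_H^2 .
\]
Then $|f_k|_V\leq2$, $(\ell_k,f_k)=1$, and $f_k$ is orthogonal to $e$ and to all $\ell_j$ with $j\neq k$. Also $\theta/4\leq\theta_k\leq Cm_k^{2/p-1}$.

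Let $s_k=200^{-k}$ and $u_0=-\sum_js_jw_j$. Then $x_k:=\Pi_{n_k}u_0-u_0=\sum_{j\geq k}s_jw_j$. The vectors $u_0$ and $x_k$ are orthogonal to $e$, and
\begin{equation}\label{seed}
|x_k|_V\leq2s_k,\qquad s_k/2\leq(\ell_k,x_k)\leq32s_k,\qquad|(\ell_j,x_k)|\leq32s_{k+1}\quad\text{for }j\neq k .
\end{equation}

{\it Step 2. The operator.} On the space of real null sequences $z=(z_j)_{j\geq0}$ consider the norm
\[
\mathcal N(z)=\inf\Big\{s>0:\ \sum_j\big((2|z_j|/s-1)^+\big)^2\leq1\Big\},
\]
a variant of Kuiper's smooth norm (see \cite{BF}). It lies between $\sup_j|z_j|$ and $2\sup_j|z_j|$, and it is non-decreasing in each $|z_j|$. It equals $|z_k|$ if $|z_j|\leq|z_k|/2$ for all $j\neq k$. Near any $z\neq0$ only finitely many terms of the sum matter, so $\mathcal N$ is continuously differentiable there by the implicit function theorem.

Let $\mathcal Px=x-(x,e)e$, and define for $x\in V$
\[
S(x)=\mathcal N\Big(\frac{\|\mathcal P(x-u_0)\|}{20c_*},\ (\ell_1,x-u_0),\ (\ell_2,x-u_0),\ \dots\Big).
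\]
The argument is a null sequence, because the $\ell_j$ are bounded in $V^*$ and vanish on $V_{N_{j-1}}$. The function $S$ is convex and Lipschitz on $V$. It vanishes exactly on $u_0+\mathbb Re$ and is G\^ateaux differentiable elsewhere. Moreover $|x|_V\leq C(1+S(x)+|x|_H)$.

Let $\gamma=p-1$ if $p<2$ and $\gamma=1/2$ if $p=2$, and put $\rho_k=\theta_k^{1/(1-\gamma)}$. If $p<2$, let $\psi(s)=s^\gamma$. If $p=2$, the sequence $\rho_k$ is bounded, and we let $\psi(s)=s^\gamma+(s-\sup_k\rho_k)^+$. In both cases $\psi(s)$ is of order $s^{p-1}$ for large $s$. Define
\[
A(x)=-\psi(S(x))\,S'(x)+(S(x)\wedge1)\,e,
\]
with $A(x)=0$ where $S(x)=0$. The first term is minus the G\^ateaux derivative of the continuous convex function $\int_0^{S(x)}\psi(s)\,ds$, so (C3) holds. Since $S'$ is bounded, (C4) and (C7) hold. By convexity, $\la x-y,S'(x)\ra\geq S(x)-S(y)$. With $y=0$ this gives $\la x,A(x)\ra\leq-cS(x)^p+C+|x|_H$ for some $c>0$. As $p\leq2$, (C2) follows with constant $\lambda$ and $K$. Since $\psi$ is increasing and $\psi(s)-\gamma s$ is non-decreasing on $[0,1]$, convexity also gives, with $\Delta=|S(x)\wedge1-S(y)\wedge1|$,
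\[
\la x-y,A(x)-A(y)\ra\leq-\gamma\Delta^2+\Delta|x-y|_H\leq(4\gamma)^{-1}|x-y|_H^2 .
\]
So (C1) holds too. Since $A(u_0)=0$, the solution is $u_t\equiv u_0$.
\smallskip

{\it Step 3. The scheme with parameters $(n_k,m_k)$.} Consider a point
\begin{equation}\label{plane}
x=u_0+x_k+\tau f_k+ye,\quad\tau,y\in\mathbb R,\qquad\text{with}\quad|\zeta|\geq(\ell_k,x_k),
\end{equation}
where $\zeta:=(\ell_k,x-u_0)=(\ell_k,x_k)+\tau$. By \eqref{seed}, $s_k\leq2|\zeta|$ and $|\tau|\leq2|\zeta|$. Hence $|\mathcal P(x-u_0)|_V\leq8|\zeta|$, and $|(\ell_j,x-u_0)|\leq\frac25|\zeta|$ for $j\neq k$. So all entries in the definition of $S(x)$, other than $\zeta$, are at most $\frac25|\zeta|$ in absolute value. Consequently $S=|(\ell_k,\cdot-u_0)|$ in a neighbourhood of $x$. If also $|\zeta|\leq\rho_k$, then
\[
\delta_{m_k}\Pi_{n_k}A(x)=-\theta_k|\zeta|^\gamma\operatorname{sign}(\zeta)\,f_k+\delta_{m_k}(|\zeta|\wedge1)\,e .
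\]
Let $\zeta_i=(\ell_k,U_i-u_0)$ and $\xi_i=|\zeta_i|/\rho_k$. As long as $U_i$ is of the form \eqref{plane} and $\xi_i<1$, we get
\[
\xi_{i+1}=h(\xi_i),\quad\text{where }h(\xi):=\xi^\gamma-\xi,\qquad
(U_{i+1},e)=(U_i,e)+\delta_{m_k}(|\zeta_i|\wedge1).
\]
The function $h$ is concave and positive on $]0,1[$, with maximum $M<1$. Fix $\xi_*>0$ so small that $h(\xi)\geq2\xi$ on $]0,\xi_*]$ and $h(M)\geq\xi_*$. By concavity, $h$ maps $[\xi_*,M]$ into itself.

We have $U_1=u_0+x_k$, and $s_k/(2\rho_k)\leq\xi_1\leq\xi_*$ for large $k$. By induction, $\xi_1\leq\xi_i\leq M$ and $U_i$ is of the form \eqref{plane} for all $1\leq i\leq m_k$. The sequence $\xi_i$ at least doubles at each step until it enters $[\xi_*,M]$, where it stays. Entering takes $O(k+\log m_k)=o(m_k)$ steps. Therefore
\[
\liminf_k\,\big(u^{n_k}_{m_k}(T),e\big)\geq T\min\big\{1,\ \xi_*(\theta/4)^{1/(1-\gamma)}\big\}>0=(u_T,e).
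\]
So the approximations at time $T$ do not even converge weakly to $u_T$. \qed

\section{Appendix}

The first lemma adapts standard arguments for monotone operators (compare the appendix of \cite{GM}).

\begin{lem}\label{cont}
Assume (C1)--(C4). Almost surely, for all $t\in\,]0,T]$, the convergence $x_k\to x$ in $V$ implies $A_t(x_k)\to A_t(x)$ weakly in $V^*$ and $B_t(x_k)\to B_t(x)$ in $H^r$. For all $n<\infty$ and $m\geq1$ there is an implicit approximation $u^{n,m}$.
\end{lem}

\begin{proof}
By (C4) the sequence $A(x_k)$ is bounded. Let $a$ be a weak limit point. Apply (C1) to $x_k$ and $x-\eps z$, where $z\in V$ and $0<\eps\leq1$, and pass to the limit. This gives $2\eps\la z,a-A(x-\eps z)\ra\leq C\eps^2$. By (C3), $\la z,a-A(x)\ra\leq0$ for all $z$, so $a=A(x)$. Next, (C1) and (C4) give $|B(x_k)-B(x)|^2\leq C|x_k-x|_V\to0$.

By dominated convergence, the map $x\mapsto x-\alpha_i(x)$ is continuous on $V_n$. On $\{k_i\leq1/2\}$, condition (C2) gives $(x-\alpha_i(x),x)\geq\frac34|x|_H^2-\frac14$, so this map is onto by Brouwer's theorem. At each step, the set of solutions of \eqref{implicit} is thus non-empty and has a measurable graph. Since the filtration is complete, the measurable selection theorem gives an adapted solution.
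\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Call an It\^o process {\it integrable} if it satisfies the assumptions of the proposition with the given $\tau$. For such a process, \eqref{ito} and Davis' inequality give, after the usual localization,
\begin{equation}\label{sup}
E\sup_{t\leq\tau}|x_t|_H^2\leq C\,E\Big(|Z_\tau|_H^2+\int_0^\tau\big(\lambda|x|_V^p+\lambda^{1-q}|a|_{V^*}^q\big)dt\Big).
\end{equation}
Hence the stochastic integral in \eqref{ito}, stopped at $\tau$, is a martingale. By polarization, any two integrable It\^o processes satisfy
\begin{equation}\label{parts}
E(x_\tau,x'_\tau)=E(Z_\tau,Z'_\tau)+E\int_0^\tau\big(\la x,a'\ra+\la x',a\ra\big)dt .
\end{equation}

Consider the Banach space
\[
\mathcal E=L^2(\Omega,\F_\tau;H)\times\cL^p_V(\lambda1_{[0,\tau]})\times\cL^q_{V^*}(\lambda^{1-q}1_{[0,\tau]}).
\]
Let $\mathcal E_0$ be the linear subspace of the triples $(Z^v_\tau,v,a^v)$, where $v$ is elementary and $Z^v=Z^v_{\cdot\wedge\tau}$. By \eqref{sup}, applied to $x-v$, it suffices to show that $(Z_\tau,x,a)$ lies in the closure of $\mathcal E_0$. By the Hahn--Banach theorem, we must show that every continuous functional which vanishes on $\mathcal E_0$ vanishes at $(Z_\tau,x,a)$.

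Such a functional is given by $\xi\in L^2(\Omega,\F_\tau;H)$, $f\in\cL^q_{V^*}(\lambda^{1-q})$ and $g\in\cL^p_V(\lambda)$, where $f$ and $g$ vanish after $\tau$ and
\begin{equation}\label{annih}
E(\xi,Z^v_\tau)+E\int_0^T\big(\la v,f\ra+\la g,a^v\ra\big)dt=0
\end{equation}
for all $v$ as above. Note that $E\int_0^T|f|_{V^*}dt<\infty$ by H\"older's inequality.

First take $a^v=0$ and $Z^v_t=E(\zeta|\F_t)$, where $\zeta$ is bounded, $\F_\tau$-measurable and $V_N$-valued. Since $f$ is adapted, \eqref{annih} becomes $E\la\zeta,\xi+\int_0^Tf\,dt\ra=0$. The integral is $\F_\tau$-measurable, and the union of the $V_N$ is dense in $V$. Hence $\int_0^Tf\,dt=-\xi$. Define
\[
\hat g_t:=E(\xi|\F_t)+\int_0^tf\,ds=-E\Big(\int_t^Tf\,ds\,\Big|\,\F_t\Big),
\]
using a c\`adl\`ag version of the $H$-valued martingale $E(\xi|\F_t)$. Then $\hat g_t=0$ for $t\geq\tau$.

Next take $Z^v=0$, and let $a^v/\lambda$ be any bounded progressive $V_N$-valued process. By Fubini's theorem, \eqref{annih} becomes $E\int_0^T\la a^v,g-\hat g\ra\,dt=0$. So $\hat g=g$ almost everywhere. Thus $\hat g$ is an integrable It\^o process with drift $f$, and its martingale part equals $\xi$ at time $\tau$. By \eqref{parts},
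\[
E(\xi,Z_\tau)+E\int_0^\tau\big(\la x,f\ra+\la g,a\ra\big)dt=E(x_\tau,\hat g_\tau)=0,
\]
as required.
\end{proof}

\end{document}
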